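\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\ee}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\Mn}{\mathbb{M}_n}
\newcommand{\An}{\mathbb{A}_n}
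\newcommand{\On}{\mathbb{O}_n}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dg}{\mathrm{d}_\Gamma}
\newcommand{\dF}{\mathrm{d}_{\widetilde F}}
\newcommand{\Dt}{\mathrm{D}_t}
\newcommand{\hn}{\mathcal{H}^{d-1}}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title[A short proof of a matrix-valued sharp-interface limit]
{A short proof of the sharp-interface limit of the matrix-valued Allen--Cahn equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of X.~Wang's theorem on the
sharp-interface limit of the Allen--Cahn equation with potential
$F(\bA)=\frac14\norm{\bA\bA^\top-\bI}^2$. Completing a square in the modulated
energy splits each derivative of the solution into a singular part, normal to
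the orthogonal group, and a remainder bounded in $L^2$. This one estimate gives
compactness and the transmission identities. It also reduces the minimal-pair
condition to the triangle inequality along normal segments. The proof needs no
theory of connecting orbits, no regularization of the quasi-distance and no
uniform $L^\infty$ bound.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}

As their width $\ee$ tends to zero, the transition layers of the scalar
Allen--Cahn equation move by mean curvature \cite{dMS,ESS,Ilmanen}. Rubinstein,
Sternberg and Keller \cite{RSK1,RSK2} considered systems whose potential
vanishes on two disjoint manifolds. Their formal expansions give the same law
for the interface, together with a harmonic-map heat flow on each side of it.
For energy minimizers, Lin, Pan and Wang \cite{LPW} showed that the two traces
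on the interface form a \emph{minimal pair}: they realize the distance between
the wells.

A basic example is the equation
\begin{equation}\label{eq:AC}
  \p_t\bA_\ee=\Delta\bA_\ee-\ee^{-2}DF(\bA_\ee),\qquad
  F(\bA)=\tfrac14\norm{\bA\bA^\top-\bI}^2,\qquad
  DF(\bA)=\bA\bA^\top\bA-\bA,
\end{equation}
for maps into the space $\Mn$ of real $n\times n$ matrices. Its wells are the
sets $\On^\pm$ of orthogonal matrices with determinant $\pm1$. In the limit, an
interface $\Gamma_t$ moving by mean curvature separates two phases
$\Omega_t^\pm$, which carry maps $\bA_\pm$ into $\On^\pm$ solving
\begin{subequations}\label{eq:limit}
\begin{align}
  \p_t\bA_\pm&=\Delta\bA_\pm-\sum_{i=1}^d\p_i\bA_\pm\bA_\pm^\top\p_i\bA_\pm
     &&\text{in }\Omega_t^\pm,\label{eq:limit-flow}\\
  \norm{\bA_+-\bA_-}&=2&&\text{on }\Gamma_t,\label{eq:limit-pair}\\
  \p_\nu\bA_+&=\p_\nu\bA_-&&\text{on }\Gamma_t.\label{eq:limit-neumann}
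\end{align}
\end{subequations}
Fei, Lin, Wang and Zhang \cite{FLWZ} justified this limit by matched expansions
and spectral estimates, starting from a smooth solution of \eqref{eq:limit}.
Such solutions have since been constructed for short times on the torus
\cite{WangStrong}.

The modulated-energy method of Fischer, Laux and Simon \cite{FLS} requires
smoothness of the interface only. Laux and Liu \cite{LL} applied it to liquid
crystals, combining it with the wedge-product formulation of Chen \cite{Chen}
and Shatah \cite{Shatah}. Liu \cite{Liu} obtained the bulk flows and the
minimal-pair condition for a class of potentials that depend only on the
distance to the wells. Building on these works, Wang \cite{Wang} derived all of
\eqref{eq:limit} from \eqref{eq:AC}, in weak form.

We give a simpler proof of Wang's theorem. We keep the modulated energy and the
two commutator equations of \cite{Wang}, and make three changes.

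\begin{itemize}[leftmargin=2em]
\item \emph{One decomposition.} We write
\begin{equation}\label{eq:intro-split}
  \p_i\bA_\ee=\p_i\theta\,\bG+\bR_i,\qquad 0\le i\le d,\quad \p_0=\p_t .
\end{equation}
Here $\theta$ is a truncated signed distance to the interface, and $\bG$ is
$\ee^{-1}$ times the gradient of the quasi-distance at $\bA_\ee$. In these
variables the modulated-energy inequality is a short computation, and it says
that the $\bR_i$ are bounded in $L^2$. The diffuse normal, the diffuse
curvature and the projections used in \cite{Wang} are not needed.

\item \emph{A length inequality.} In \cite{Wang}, condition
\eqref{eq:limit-pair} is proved by contradiction. The argument rests on a
one-dimensional lower bound imported from \cite{Liu}, which involves a defect
function and the classification of minimal connections. We observe instead that
$\bG$ is a non-negative multiple of the unit gradient of a function with values
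in $[-1,1]$. Hence $\bA_\ee$ maps a normal segment to a curve of length at most
$2$, up to an integral of the $\bR_i$.

\item \emph{No regularization.} The quasi-distance is smooth except on a set
where it takes only three values. The chain rule for it is therefore elementary,
and neither mollification \cite{LL,Wang} nor a generalized gradient \cite{Liu}
is required.
\end{itemize}

\subsection{Main results}

We write $\bA:\bB=\tr(\bA^\top\bB)$ and $\norm{\bA}^2=\bA:\bA$. The orthogonal
group is $\On=\On^+\cup\On^-$, and $\An$ is the space of skew-symmetric
matrices.

Let $\Omega\subset\mathbb R^d$ be a smooth bounded domain and
$Q=\Omega\times(0,T)$. We are given a smooth mean curvature flow
$(\Gamma_t)_{0\le t\le T}$ of closed hypersurfaces in $\Omega$. It divides
$\Omega$ into open sets $\Omega_t^\pm$, with $\Omega_t^-$ adjacent to
$\p\Omega$. Put
\[
  \Omega_T^\pm=\bigcup_{0<t<T}\Omega_t^\pm\times\{t\},\qquad
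  \Gamma=\bigcup_{0\le t\le T}\Gamma_t\times\{t\}.
\]
The signed distance $\dg(x,t)$ to $\Gamma_t$ is positive in $\Omega_t^+$. We fix
$\delta_\Gamma\in(0,1)$ so small that $\dg$ is smooth on the tube of radius
$\delta_\Gamma$ about $\Gamma$ and $\dist(\Gamma_t,\p\Omega)\ge\delta_\Gamma$
for all $t$.

Fix $\bA^{\rm bd}\in C^\infty(\overline\Omega;\On^-)$. For $0<\ee\le1$, let
$\bA_{\ee,0}\in H^1\cap L^\infty(\Omega;\Mn)$ have trace $\bA^{\rm bd}$, and let
$\bA_\ee$ be the solution of \eqref{eq:AC} in $Q$ with
\[
  \bA_\ee(\cdot,0)=\bA_{\ee,0},\qquad
  \bA_\ee=\bA^{\rm bd}\quad\text{on }\p\Omega\times(0,T).
\]
For fixed $\ee$, standard parabolic theory shows that $\bA_\ee$ is bounded,
belongs to $H^1(Q)\cap C([0,T];H^1(\Omega))$, and is smooth on
$\overline\Omega\times(0,T]$. In the following statement, $E_\ee$ is the
modulated energy of \cite{Wang}, recalled in \eqref{eq:E-Wang}.

\begin{theorem}[{cf.\ \cite[Theorem 1.1]{Wang}}]\label{thm:main}
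Suppose that, for a constant $C_0$ and maps
$\bA_{0,\pm}\in L^2(\Omega_0^\pm;\On^\pm)$,
\begin{equation}\label{eq:prepared}
  E_\ee[\bA_{\ee,0}\mid\Gamma_0]\le C_0\ee,\qquad
  \bA_{\ee,0}\to\bA_{0,\pm}\ \text{ in }L^2(\Omega_0^\pm)
  \text{ as }\ee\downarrow0 .
\end{equation}
Then, along a sequence $\ee_k\downarrow0$, the solutions converge weakly in
$H^1_{\rm loc}(\Omega_T^\pm)$ to maps
\begin{equation}\label{eq:class}
  \bA_\pm\in H^1\bigl((0,T);L^2(\Omega_t^\pm;\On^\pm)\bigr)\cap
  L^\infty\bigl((0,T);H^1(\Omega_t^\pm;\On^\pm)\bigr),\qquad
  \bA_\pm(0)=\bA_{0,\pm},
\end{equation}
with the following properties.
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=2.5em]
\item All $\Phi\in C_c^\infty(Q;\An)$ satisfy
\begin{equation}\label{eq:left}
  \sum_\pm\int_{\Omega_T^\pm}\Bigl(\p_t\bA_\pm\bA_\pm^\top:\Phi
  +\sum_{i=1}^d\p_i\bA_\pm\bA_\pm^\top:\p_i\Phi\Bigr)\dd x\dd t=0 .
\end{equation}
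\item All $\Psi\in C_c^\infty(Q;\An)$ satisfy
\begin{equation}\label{eq:right}
  \sum_\pm\int_{\Omega_T^\pm}\Bigl(\bA_\pm^\top\p_t\bA_\pm:\Psi
  +\sum_{i=1}^d\bA_\pm^\top\p_i\bA_\pm:\p_i\Psi\Bigr)\dd x\dd t=0 .
\end{equation}
\item At almost every time $t$, the traces satisfy
\begin{equation}\label{eq:pair}
  \norm{\bA_+-\bA_-}=2\qquad\hn\text{-a.e. on }\Gamma_t .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.5em]
\item \emph{Hypotheses.} In \cite{Wang} it is assumed in addition that
$\norm{\bA_{\ee,0}}_{L^\infty}$ is bounded uniformly in $\ee$. The conclusions
are the same.

\item \emph{Interpretation.} The regularity in \eqref{eq:class} means that
$\p_t\bA_\pm\in L^2(\Omega_T^\pm)$ and that
$\norm{\bA_\pm(\cdot,t)}_{H^1(\Omega_t^\pm)}$ is essentially bounded. Given
\eqref{eq:pair}, the identities \eqref{eq:left} and \eqref{eq:right} are the
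weak form of \eqref{eq:limit-flow} and \eqref{eq:limit-neumann}; see
\cite[Remark 1.3]{Wang}.

\item \emph{Prerequisites.} Apart from the regularity of $\bA_\ee$ for fixed
$\ee$, we use only textbook facts. These include Rellich's theorem, the trace
theorem, and the fact that the gradient of a Sobolev function vanishes a.e.\ on
each of its level sets \cite[Lemma 7.7]{GT}. No step of the proof depends on the
other works cited.
\end{enumerate}
\end{remark}

Below, $C$ and $c$ denote positive constants that depend only on $n$, $\Omega$,
$T$, $\Gamma$, $\delta_\Gamma$, $C_0$ and the cut-off $\varphi$ of
Section~\ref{sec:energy}.

\section{Preliminaries}

\subsection{The quasi-distance function}

If $\bB_\pm\in\On^\pm$, the orthogonal matrix $\bB_-^\top\bB_+$ has determinant
$-1$, and so has the eigenvalue $-1$. Thus $\bB_+v=-\bB_-v$ for a unit vector
$v$, and
\begin{equation}\label{eq:gap}
  \norm{\bB_+-\bB_-}\ge\abs{(\bB_+-\bB_-)v}=2 .
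\end{equation}
Let $\rho^\pm=\dist(\cdot,\On^\pm)$ and $\rho=\min\{\rho^+,\rho^-\}$. By
\eqref{eq:gap}, the sets $\{\rho^\pm<1\}$ are disjoint. With $a_+=\max\{a,0\}$
for real $a$, define
\[
  s=(1-\rho^+)_+-(1-\rho^-)_+,\qquad
  h(r)=\frac1{\sqrt2}\int_{-1}^r(1-\tau^2)\dd\tau,\qquad
  \dF=h\circ s .
\]
The functions $s:\Mn\to[-1,1]$ and $\dF$ are Lipschitz. With
$\sigma=h(1)=2\sqrt2/3$, the function $\dF$ equals
\[
  \int_0^{\rho^-}\frac{r(2-r)}{\sqrt2}\dd r,\qquad \frac\sigma2,\qquad
  \sigma-\int_0^{\rho^+}\frac{r(2-r)}{\sqrt2}\dd r
\]
on $\{\rho^-\le1\}$, $\{\rho\ge1\}$ and $\{\rho^+\le1\}$, respectively. It is
therefore the quasi-distance of \cite{Wang}, whose form goes back to
\cite{Liu}.

Part (ii) of the next lemma is the unmollified form of the commutation laws in
\cite{Wang}, and part (iii) is a case of \cite[Lemma A.1]{FLWZ}.

\begin{lemma}\label{lem:N}
The function $s$ is smooth on the open set $\mathcal U=\{0<\rho<1\}$. Put
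$\bN=Ds$ on $\mathcal U$ and $\bN=0$ elsewhere. Then, for all $\bA\in\Mn$:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.5em]
\item $\norm{\bN(\bA)}\in\{0,1\}$;
\item $\bN(\bA)\bA^\top$ and $\bA^\top\bN(\bA)$ are symmetric;
\item $\norm{h'(s(\bA))\bN(\bA)}^2\le2F(\bA)$.
\end{enumerate}
Moreover, every $C^1$ map $\bB$ from an open subset of $\mathbb R^k$ into $\Mn$
satisfies
\begin{equation}\label{eq:chain}
  \p_i(s\circ\bB)=\bN(\bB):\p_i\bB\qquad\text{a.e.}
\end{equation}
\end{lemma}

\begin{proof}
Assertions (i)--(iii) are trivial outside $\mathcal U$. Let $\bA\in\mathcal U$
have the singular value decomposition $\bU\Lambda\bV^\top$, with
$\Lambda=\operatorname{diag}(\lambda_j)$ and $\lambda_j\ge0$. Over $\bX\in\On$,
the product $\bA:\bX=\Lambda:\bU^\top\bX\bV$ is largest at $\bP=\bU\bV^\top$.
Hence
\[
  \rho^2=\norm{\bA-\bP}^2=\sum_j(\lambda_j-1)^2,\qquad
  \lambda_j\ge1-\rho>0 .
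\]
It follows that $\bP=\bA(\bA^\top\bA)^{-1/2}$, $\rho$ and $s=\pm(1-\rho)$ are
smooth on $\mathcal U$. For fixed $\bA$, the function
$\bX\mapsto\norm{\bX-\bP}-\rho(\bX)$ is non-negative and vanishes at $\bA$, so
$D\rho(\bA)=(\bA-\bP)/\rho$. This gives (i). It also gives (ii), since
$\bP\bA^\top=\bU\Lambda\bU^\top$ and $\bA^\top\bP=\bV\Lambda\bV^\top$. For
(iii),
\[
  4F(\bA)=\sum_j(\lambda_j-1)^2(\lambda_j+1)^2\ge\rho^2(2-\rho)^2
  =(1-s^2)^2=2h'(s)^2 .
\]

On the open set $\bB^{-1}(\mathcal U)$, \eqref{eq:chain} is the classical chain
rule. On its complement, the locally Lipschitz function $s\circ\bB$ takes only
the values $-1,0,1$, so both sides vanish a.e.
\end{proof}

\subsection{A length inequality}

The following observation takes the place of the theory of minimal connections.

\begin{lemma}\label{lem:length}
If $\gamma\in C^1([a,b];\Mn)$ and $\mu:[a,b]\to[0,\infty)$ is measurable, then
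\[
  \norm{\gamma(b)-\gamma(a)}\le2+2\int_a^b\norm{\gamma'-\mu\bN(\gamma)}\dd r .
\]
\end{lemma}

\begin{proof}
Write $\bN=\bN(\gamma)$ and $\bZ=\gamma'-\mu\bN$. By Lemma~\ref{lem:N}(i) and
\eqref{eq:chain}, almost everywhere
\[
  \norm{\gamma'}\le\norm{\mu\bN}+\norm{\bZ}
  =\bN:(\gamma'-\bZ)+\norm{\bZ}\le(s\circ\gamma)'+2\norm{\bZ}.
\]
Integrate and use $\abs{s}\le1$.
\end{proof}

\section{The modulated energy}\label{sec:energy}

As in \cite[Section 3]{Wang}, the normal of $\Gamma_t$ is extended by
$\xi=\varphi(\dg/\delta_\Gamma)\nabla\dg$. We use only that the cut-off
$\varphi$ is smooth and even, vanishes outside $(-1,1)$, and satisfies
$\varphi(0)=1$ and $0\le\varphi(r)\le1-cr^2$ for $\abs r\le1$. The functional in
\eqref{eq:prepared} is
\begin{equation}\label{eq:E-Wang}
  E_\ee[\bA\mid\Gamma_0]=\int_\Omega\Bigl(\frac\ee2\norm{\nabla\bA}^2
  +\frac{F(\bA)+\ee^4}{\ee}
  -\xi(\cdot,0)\cdot\nabla\bigl(\dF^\ee(\bA)\bigr)\Bigr)\dd x,
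\end{equation}
where $\dF^\ee$ is the mollification of $\dF$ at scale $\ee^5$. The mollified
function enters only through this hypothesis, and all we need to know about it
is that $\abs{\dF^\ee-\dF}\le C\ee^5$.

We derive all geometric quantities from one function:
\[
  \theta=\int_0^{\dg}\varphi(r/\delta_\Gamma)\dd r,\qquad
  \xi=\nabla\theta,\qquad m=1-\abs\xi^2,\qquad
  H=-\p_t\theta\,\xi,\qquad \Dt=\p_t+H\cdot\nabla .
\]
The functions $\theta,\xi,m,H$ are smooth on $\overline Q$. Moreover
$\xi=H=0$ on $\p\Omega$, and $c\,\dg^2\le m\le1$. In this section, repeated
indices in a product are summed from $1$ to $d$.

\begin{lemma}\label{lem:geometry}
On $\overline Q$ we have
\begin{gather}
  \Dt\xi_i+\xi_j\p_iH_j=\p_i(m\,\p_t\theta),\qquad
  -2\,\xi\cdot\Dt\xi=m\,\p_tm,\label{eq:transport}\\
  \abs{\p_t\theta-\Delta\theta}+\abs{\nabla(m\,\p_t\theta)}\le C\sqrt m .
  \label{eq:small}
\end{gather}
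\end{lemma}

\begin{proof}
In the tube, $H=-\abs\xi^2\p_t\dg\nabla\dg$, so that $\Dt\dg=m\,\p_t\dg$. Since
$\theta$ and $m$ are functions of $\dg$, we get $\Dt\theta=m\,\p_t\theta$ and
$\Dt m=m\,\p_tm$. Both equations are trivial outside the tube. The
$x_i$-derivative of the first equation and the second equation itself are
\eqref{eq:transport}.

On $\Gamma$ we have $m=0$ and $\nabla m=0$. Since $\varphi'(0)=0$ and $\Gamma_t$
moves by mean curvature, also $\p_t\theta-\Delta\theta=\p_t\dg-\Delta\dg=0$
there. The left side of \eqref{eq:small} is thus at most
$C\abs{\dg}\le C\sqrt m$.
\end{proof}

Suppressing the index $\ee$ on the new quantities, we set
\begin{equation}\label{eq:split}
\begin{gathered}
  \psi=\ee^{-1}\dF(\bA_\ee),\qquad
  \bG=\ee^{-1}h'(s(\bA_\ee))\,\bN(\bA_\ee),\\
  \bR_i=\p_i\bA_\ee-\p_i\theta\,\bG\qquad(0\le i\le d).
\end{gathered}
\end{equation}
By Lemma~\ref{lem:N}, $\p_i\psi=\bG:\p_i\bA_\ee$ a.e.\ and
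$\norm\bG^2\le2\ee^{-2}F(\bA_\ee)$. The energy density and its modulated version
are
\[
  e=\tfrac12\norm{\nabla\bA_\ee}^2+\ee^{-2}F(\bA_\ee),\qquad
  q=e-\xi\cdot\nabla\psi .
\]
Completing the square, as in the classical arguments of Bogomol'nyi and
Modica--Mortola, we find
\begin{equation}\label{eq:coercive}
  2q=\sum_{i=1}^d\norm{\bR_i}^2+2\ee^{-2}F(\bA_\ee)-\abs\xi^2\norm\bG^2
  \ \ge\ \sum_{i=1}^d\norm{\bR_i}^2+m\norm\bG^2 .
\end{equation}
The next proof is the stress-tensor argument of \cite{FLS}, rearranged around
the remainders $\bR_i$.

\begin{proposition}[Uniform estimates]\label{prop:estimate}
Under the first assumption in \eqref{eq:prepared},
\begin{gather}
  \sup_{0<t\le T}\int_\Omega\Bigl(\sum_{i=1}^d\norm{\bR_i}^2
  +m\norm\bG^2\Bigr)\dd x+\int_Q\norm{\bR_0}^2\dd x\dd t\le C,
  \label{eq:estimate}\\
  \sup_{0<t\le T}\int_\Omega F(\bA_\ee)\dd x\le C\ee .\label{eq:potential}
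\end{gather}
\end{proposition}

\begin{proof}
Write $\bA=\bA_\ee$ and
\[
  \mathcal E(t)=\int_\Omega q\dd x=\int_\Omega(e+\psi\,\Delta\theta)\dd x .
\]
This function is continuous on $[0,T]$ and locally Lipschitz on $(0,T]$.
Integrating by parts in \eqref{eq:E-Wang}, we obtain
$\ee\,\mathcal E(0)\le E_\ee[\bA_{\ee,0}\mid\Gamma_0]+C\ee^5$. Hence
$\mathcal E(0)\le C$.

\smallskip\noindent\emph{Step 1. The derivative of $\mathcal E$.}
Since $\p_t\bA=0$ on $\p\Omega$, equation \eqref{eq:AC} gives, for a.e.\ $t$,
\[
  \mathcal E'=\int_\Omega\bigl(-\p_t\bA:(\p_t\bA-\Delta\theta\,\bG)
  -\p_t\xi\cdot\nabla\psi\bigr)\dd x .
\]
Multiplying \eqref{eq:AC} by $H_j\p_j\bA$ and integrating by parts gives
\[
  0=\int_\Omega\bigl(-H_j\,\p_j\bA:\p_t\bA+e\dv H
  -\p_iH_j\,\p_i\bA:\p_j\bA\bigr)\dd x .
\]
We add these identities and use $H_j\,\p_j\bA:\bG=H\cdot\nabla\psi$. The result
is
\begin{equation}\label{eq:derivative}
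  \mathcal E'=\int_\Omega\bigl(-\Dt\bA:(\p_t\bA-\Delta\theta\,\bG)+S\bigr)\dd x,
\end{equation}
where
\[
  S=e\dv H-\p_iH_j\,\p_i\bA:\p_j\bA-\bigl(\p_t\xi+(\dv\xi)H\bigr)\cdot\nabla\psi .
\]

\smallskip\noindent\emph{Step 2. The dissipation.}
By \eqref{eq:split},
\[
  \Dt\bA=\bR_0+H_i\bR_i+m\,\p_t\theta\,\bG,\qquad
  \p_t\bA-\Delta\theta\,\bG=\bR_0+(\p_t\theta-\Delta\theta)\bG .
\]
By \eqref{eq:small} and \eqref{eq:coercive}, both matrices lie within $C\sqrt q$
of $\bR_0$. The first term of the integrand in \eqref{eq:derivative} is
therefore at most $-\frac12\norm{\bR_0}^2+Cq$.

\smallskip\noindent\emph{Step 3. The term $S$.}
Insert $e=q+\xi\cdot\nabla\psi$ and
$\p_i\bA:\p_j\bA=\bR_i:\bR_j+\xi_j\,\bR_i:\bG+\xi_i\,\p_j\psi$ to get
\begin{align*}
  S={}&q\dv H-\p_iH_j\,\bR_i:\bR_j-\xi_j\p_iH_j\,\bR_i:\bG\\
  &+\bigl[(\dv H)\xi-(\xi\cdot\nabla)H-(\dv\xi)H-\p_t\xi\bigr]\cdot\nabla\psi .
\end{align*}
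As $H$ is parallel to $\xi$, we have $\p_i(H_i\xi_j-\xi_iH_j)=0$, which shows
that the bracket equals $-\Dt\xi$. Now
$\p_i\psi=\bR_i:\bG+\xi_i\norm\bG^2$ and \eqref{eq:transport} yield
\[
  S=q\dv H-\p_iH_j\,\bR_i:\bR_j-\p_i(m\,\p_t\theta)\,\bR_i:\bG
  +\tfrac12\,m\,\p_tm\,\norm\bG^2 .
\]
Each of the four terms is at most $Cq$, by \eqref{eq:small} and
\eqref{eq:coercive}.

\smallskip
We have shown that
$\mathcal E'+\frac12\int_\Omega\norm{\bR_0}^2\dd x\le C\mathcal E$. Gronwall's
lemma and \eqref{eq:coercive} give $\mathcal E\le C$ and \eqref{eq:estimate}.
Finally, $\abs\psi\le\sigma/\ee$ implies
$\int_\Omega e\dd x\le\mathcal E+C/\ee$, and \eqref{eq:potential} follows.
\end{proof}

\section{Harmonic-map heat flow and transmission identities}

We now prove all of Theorem~\ref{thm:main} except \eqref{eq:pair}. Following
\cite{Wang}, we use the brackets
\[
  [\bX,\bA]_L=\bX\bA^\top-\bA\bX^\top,\qquad
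  [\bA,\bX]_R=\bA^\top\bX-\bX^\top\bA .
\]
As in \cite{LL,Wang}, the point is that they annihilate the singular part of the
derivatives.

\smallskip\noindent\emph{Step 1. Compactness.}
Since $\norm\bA^2=n+\tr(\bA\bA^\top-\bI)\le n+2\sqrt{nF(\bA)}$, estimate
\eqref{eq:potential} bounds $\bA_\ee$ in $L^4(Q)$. By \eqref{eq:estimate} and
\[
  \p_i(m\bA_\ee)=\p_im\,\bA_\ee+m\,\p_i\theta\,\bG+m\bR_i\qquad(0\le i\le d),
\]
the maps $m\bA_\ee$ are bounded in $H^1(Q)$. By Rellich's theorem, they converge
weakly in $H^1(Q)$ and a.e.\ along a sequence $\ee_k\downarrow0$. Recall that
$m>0$ off $\Gamma$. Hence $\bA_{\ee_k}$ converges to a map $\bA$ a.e.\ in $Q$,
weakly in $H^1_{\rm loc}(\Omega_T^\pm)$ and, by the $L^4$ bound, strongly in
$L^2(Q)$. Fatou's lemma and \eqref{eq:potential} show that $\bA\in\On$ a.e. Let
$\bA_\pm$ be the restriction of $\bA$ to $\Omega_T^\pm$.

By \eqref{eq:estimate} we may also assume that
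$\bR_i\rightharpoonup\overline\bR_i$ in $L^2(Q)$ for $0\le i\le d$, where
$\overline\bR_i\in L^\infty((0,T);L^2(\Omega))$ for $i\ge1$.

\smallskip\noindent\emph{Step 2. The commutators.}
By Lemma~\ref{lem:N}(ii), $[\bG,\bA_\ee]_L=0$. For $0\le i\le d$ it follows that
\begin{equation}\label{eq:current}
  [\p_i\bA_{\ee_k},\bA_{\ee_k}]_L=[\bR_i,\bA_{\ee_k}]_L
  \rightharpoonup[\overline\bR_i,\bA]_L\qquad\text{weakly in }L^1(Q),
\end{equation}
because one factor converges weakly and the other strongly in $L^2(Q)$. Locally
in $\Omega_T^\pm$, the same reasoning applies to the left side, with limit
$[\p_i\bA_\pm,\bA_\pm]_L$. Differentiating $\bA_\pm\bA_\pm^\top=\bI$, we
conclude that
\begin{equation}\label{eq:identify}
  [\overline\bR_i,\bA]_L=2\,\p_i\bA_\pm\bA_\pm^\top
  \qquad\text{a.e. in }\Omega_T^\pm .
\end{equation}
Since $\bA$ is orthogonal, this gives
$\norm{\p_i\bA_\pm}\le\norm{\overline\bR_i}$ a.e., which proves the regularity
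in \eqref{eq:class}. In the same way, $[\bA_{\ee_k},\p_i\bA_{\ee_k}]_R$
converges weakly in $L^1(Q)$ to the map equal to $2\bA_\pm^\top\p_i\bA_\pm$ in
$\Omega_T^\pm$.

\smallskip\noindent\emph{Step 3. Initial values and wells.}
The trace at $t=0$ is weakly continuous on $H^1(Q)$. Applying it to
$m\bA_{\ee_k}$ and using \eqref{eq:prepared}, we get $\bA_\pm(0)=\bA_{0,\pm}$.

We have $\Dt\dg=0$ on $\Gamma$ and $H=0$ on $\p\Omega$, so the flow of $H$
identifies $\Omega_T^\pm$ with $\Omega_0^\pm\times(0,T)$. On this cylinder,
$s(\bA_\pm)$ is an $H^1$ function with values in $\{-1,1\}$. Its derivatives
vanish, so it equals its initial value $s(\bA_{0,\pm})=\pm1$. Thus
$\bA_\pm\in\On^\pm$ a.e., and \eqref{eq:class} is proved.

\smallskip\noindent\emph{Step 4. The weak identities.}
The matrices $DF(\bA_\ee)\bA_\ee^\top$ and $\bA_\ee^\top DF(\bA_\ee)$ are
symmetric, so \eqref{eq:AC} implies
\[
  [\p_t\bA_\ee,\bA_\ee]_L=\sum_{i=1}^d\p_i[\p_i\bA_\ee,\bA_\ee]_L,\qquad
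  [\bA_\ee,\p_t\bA_\ee]_R=\sum_{i=1}^d\p_i[\bA_\ee,\p_i\bA_\ee]_R .
\]
Test the first equation with $\Phi$ and pass to the limit by \eqref{eq:current}
and \eqref{eq:identify}. This gives \eqref{eq:left}. The second equation, tested
with $\Psi$, gives \eqref{eq:right}.\qed

\section{Minimal-pair condition}

It remains to prove \eqref{eq:pair}. Let $t\in(0,T)$,
$0<\delta<\delta_\Gamma/2$ and $p\in\Gamma_t$, and write $\nu=\nabla\dg(p,t)$.
By \eqref{eq:split}, the curve $\gamma(r)=\bA_\ee(p+r\nu,t)$,
$\abs r\le\delta$, satisfies
\[
  \gamma'=\mu\,\bN(\gamma)+\sum_{i=1}^d\nu_i\bR_i,\qquad
  \mu=\ee^{-1}\varphi(r/\delta_\Gamma)\,h'(s(\gamma))\ge0 .
\]
Lemma~\ref{lem:length} and the Cauchy--Schwarz inequality give
\[
  \bigl(\norm{\gamma(\delta)-\gamma(-\delta)}-2\bigr)_+^2
  \le8\delta\int_{-\delta}^{\delta}\sum_{i=1}^d\norm{\bR_i(p+r\nu,t)}^2\dd r .
\]
We integrate over $p\in\Gamma_t$. The Jacobian of $(p,r)\mapsto p+r\nu$ is
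bounded below for $\abs r\le\delta_\Gamma/2$, so \eqref{eq:estimate} yields
\begin{equation}\label{eq:jump}
  \int_{\Gamma_t}\bigl(\norm{\bA_\ee(p+\delta\nu,t)-\bA_\ee(p-\delta\nu,t)}
  -2\bigr)_+^2\dd\hn(p)\le C\delta ,
\end{equation}
with $C$ independent of $\ee$, $\delta$ and $t$.

For almost every $t$, we have $\bA_{\ee_k}(\cdot,t)\to\bA(\cdot,t)$ a.e.\ in
$\Omega$ and $\bA_\pm(\cdot,t)\in H^1(\Omega_t^\pm;\On^\pm)$. Fix such a $t$. By
Fubini's theorem and Fatou's lemma, \eqref{eq:jump} holds with $\bA$ in place of
$\bA_\ee$ for almost every $\delta$. As $\delta\downarrow0$ outside a null set,
the maps $p\mapsto\bA_\pm(p\pm\delta\nu,t)$ converge in $L^2(\Gamma_t)$ to the
traces of $\bA_\pm(\cdot,t)$. These traces therefore lie in $\On^\pm$ and
satisfy $\norm{\bA_+-\bA_-}\le2$ at $\hn$-a.e.\ point of $\Gamma_t$. The
opposite inequality is \eqref{eq:gap}. This proves \eqref{eq:pair} and completes
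the proof of Theorem~\ref{thm:main}.\qed

\end{document}
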